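\documentclass[11pt,oneside]{amsart}
\usepackage[top=25mm, bottom=25mm, left=20mm, right=20mm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title[The bilinear ergodic theorem along fractional powers]{A short proof of the bilinear ergodic theorem along fractional powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Daskalakis' theorem that, for commuting measure-preserving transformations $T,S$ of a probability space and bounded functions $f,g$, the averages
\[
\frac1N\sum_{n=1}^Nf(T^{\lfloor h(n)\rfloor}x)g(S^{\lfloor h(n)\rfloor}x)\qquad\text{and}\qquad\frac1N\sum_{n=1}^Nf(T^nx)g(S^nx)
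\]
have the same $L^2$-limit whenever $h$ is $c$-regularly varying and $1\le c<23/22$. The proof works for $1\le c<7/6$. Once $f$ and $g$ are taken nonnegative, LeVeque's inequality bounds the error by a convergent series of twisted ergodic averages. Each of these is estimated by expanding one square and applying the second derivative test. No Gowers norms, Fourier truncation, dyadic decomposition or transference are needed.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this note is to give a short proof of the following theorem. For $c<23/22$ it is due to Daskalakis \cite[Theorem~1.1]{Das}, and it is a case of Problem~29 in Frantzikinakis' survey \cite{Fra}.

\begin{theorem}\label{powers}
Let $1<c<7/6$, let $T,S$ be commuting measure-preserving transformations of a probability space $(X,\mathcal B,\mu)$, and let $f,g\in L^\infty_\mu(X)$. Then
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf(T^{\lfloor n^c\rfloor}x)g(S^{\lfloor n^c\rfloor}x)=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf(T^nx)g(S^nx)\quad\text{in }L^2_\mu(X).
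\]
\end{theorem}

The full result of \cite{Das} allows $x^c$ to be replaced by any member of the following class, which goes back to Mirek \cite{Mir1,Mir2}.

\begin{definition}[$c$-regularly varying functions]
Let $1\le c<2$ and $x_0\ge1$. A $\mathcal C^3$ function $h\colon[x_0,\infty)\to[1,\infty)$ belongs to $\mathcal R_c$ if it has the following properties.
\begin{itemize}
\item[i)] Both $h'$ and $h''$ are positive.
\item[ii)] We have $h(x)=Cx^c\exp\big(\int_{x_0}^x\vartheta(t)\frac{dt}t\big)$, where $C>0$ and $\vartheta$ is a real $\mathcal C^3$ function with $x^j\vartheta^{(j)}(x)\to0$ as $x\to\infty$ for $0\le j\le3$.
\item[iii)] When $c=1$, the function $\vartheta$ is positive and decreasing, $\vartheta(x)\gtrsim_\varepsilon x^{-\varepsilon}$ for all $\varepsilon>0$, $h(x)/x\to\infty$, and $x^j\vartheta^{(j)}(x)=o(\vartheta(x))$ for $1\le j\le3$.
\end{itemize}
\end{definition}

For instance, $x\log x\in\mathcal R_1$, and $x^c\log^ax\in\mathcal R_c$ for $1<c<2$ and $a\in\mathbb R$. Thus Theorem~\ref{powers} is a special case of the next statement, which for $c<23/22$ is \cite[Theorem~1.5]{Das}.

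\begin{theorem}\label{main}
Let $1\le c<7/6$ and $h\in\mathcal R_c$. Let $T,S$ be commuting measure-preserving transformations of a probability space $(X,\mathcal B,\mu)$, not necessarily invertible, and let $f,g\in L^\infty_\mu(X)$. Then
\begin{equation}\label{identity}
\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf(T^{\lfloor h(n)\rfloor}x)g(S^{\lfloor h(n)\rfloor}x)=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf(T^nx)g(S^nx)\quad\text{in }L^2_\mu(X).
\end{equation}
\end{theorem}

As in \cite{Das}, we take as known that the limit on the right exists, see \cite{CL,Tao}.\footnote{Invertibility plays no role in this fact. The Cauchy criterion involves only the law of the stationary process $(f\circ T^iS^j,g\circ T^iS^j)_{i,j\ge0}$, and this law extends to that of a stationary process indexed by $\mathbb Z^2$.} Apart from this, the proof quotes two textbook results, both stated where they are used: von Neumann's inequality and van der Corput's second derivative test. For invertible $T$ and $S$ the former reduces to the spectral theorem.

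Frantzikinakis, Lesigne and Wierdl \cite{FLW} had earlier proved \eqref{identity} for random analogues of $\lfloor n^c\rfloor$ with $1<c<2$. More recently, Frantzikinakis and Kuca \cite{FrKu} obtained it for all noninteger $c>0$, and for many other Hardy field functions, but with weak limits in place of norm limits. Their proof uses degree lowering, magic extensions and Host--Kra theory. For powers of a single transformation, pointwise convergence was proved in \cite{DasPt} for $c<23/22$, and Fornal and Krause \cite{FoKr} extended it along $\lfloor n^c\rfloor$ to $c<7/6$, the same range as here. Mousavi \cite{Mou} treats polynomial iterates of distinct degrees along $\lfloor n^c\rfloor$, using Vaaler's approximation, a generalized von Neumann theorem and transference. Our aim is a simple proof, and we have not tried to optimize the range of $c$.

\subsection{Strategy}
Write $u_n(x)=f(T^nx)g(S^nx)$, let $\varphi$ be the inverse function of $h$, and let $\Phi(t)=\{t\}-1/2$. Like \cite{Das}, we start from the classical counting identity for Piatetski-Shapiro sequences. In section~\ref{secmain} it reduces the theorem to showing that
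\begin{equation}\label{model}
\Big\|\sum_{n\le N}\Phi(-\varphi(n))u_n\Big\|_{L^2_\mu(X)}=o(\varphi(N)),
\end{equation}
together with the same estimate for $\varphi(n+1)$.

In \cite{Das} the Fourier series of $\Phi$ is now truncated, and its tail is estimated separately. The truncated kernel is split dyadically, the problem is transferred to $\mathbb Z^2$, and three rounds of van der Corput's inequality lead to the $U^3$-norms of the pieces. These are bounded using the $U^2$ inverse theorem and a correlation estimate for the kernel, imported from \cite[Lemma~3.11]{DasPt}. We replace all of these steps by two observations.

The first is that, by bilinearity, we may assume $0\le u_n\le1$. For fixed $x$ the sum in \eqref{model} then measures the discrepancy of a \emph{positive} measure on the circle. LeVeque's argument \cite{LeV} bounds the cube of such a sum by the squares of the Fourier coefficients of the measure, and integration over $X$ gives
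\[
\Big\|\frac1N\sum_{n\le N}\Phi(-\varphi(n))u_n\Big\|_{L^3_\mu(X)}^3\le\sum_{m=1}^\infty\frac1{m^2}\Big\|\frac1N\sum_{n\le N}e^{-2\pi im\varphi(n)}u_n\Big\|_{L^2_\mu(X)}^2.
\]
There is no remainder term and no parameter to choose, and different frequencies $m$ do not interact.

The second is that the squared norms on the right can simply be expanded. For fixed $k$, the correlations $\langle u_{n+k},u_n\rangle$ are superpositions of linear phases in $n$; this use of the spectral theorem is borrowed from the random setting of \cite{FLW}. The second derivative test is insensitive to linear phases, and it bounds the $m$-th squared norm by $O(m^{1/2}N^{-q/2})$ for every $q<1/c$. The series therefore converges, and the norm in \eqref{model} is $O(N^{1-q/6})$. This suffices when $c<7/6$.

The twisted averages are estimated in section~\ref{secexp}, and the proof is finished in section~\ref{secproof}. Section~\ref{secmore}, which is not needed for Theorem~\ref{main}, explains how the same bound applies to the other results of \cite{Das}.

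\subsection{Notation}
We put $e(t)=e^{2\pi it}$, $\{t\}=t-\lfloor t\rfloor$ and $[N]=\{1,\dots,N\}$. The norm of $L^p_\mu(X)$ is $\|\cdot\|_p$, and the inner product of $L^2_\mu(X)$ is $\langle\cdot,\cdot\rangle$. We write $Tf=f\circ T$, so that $T$ and $S$ also denote commuting isometries of $L^2_\mu(X)$. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $h$ and on the exponent $q$ fixed in section~\ref{secmain}. The finitely many values $h(n)$ with $n<x_0$ may be any nonnegative numbers.

\section{Extraction of the main term}\label{secmain}
Fix $c\in[1,7/6)$, $h\in\mathcal R_c$ and a number $q$ with $6/7<q<1/c$. The following lemma contains everything we need to know about $h$.

\begin{lemma}\label{inverse}
The inverse function $\varphi$ of $h$ is concave, and there is an integer $n_0\ge h(x_0)$ such that
\[
\varphi(y)\ge y^q,\qquad y^{q-1}\le\varphi'(y)\le1,\qquad\varphi'''(y)\ge y^{q-3}\qquad\text{for all }y\ge n_0.
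\]
\end{lemma}

\begin{proof}
Concavity follows from i). Put $\eta=(c+\vartheta)(c-1+\vartheta)+x\vartheta'$, so that $x\eta'=2(c+\vartheta)x\vartheta'+x^2\vartheta''$. Differentiating ii) gives
\[
xh'=(c+\vartheta)h,\qquad x^2h''=\eta h,\qquad x^3h'''=\big((c-2+\vartheta)\eta+x\eta'\big)h.
\]
As $x\to\infty$ we have $\eta\to c(c-1)>0$ if $c>1$, and $\eta/\vartheta\to1$ if $c=1$. In both cases $\eta$ is eventually positive, $\eta=x^{o(1)}$ and $x\eta'=o(\eta)$. Hence $h^{(j)}(x)=x^{c-j+o(1)}$ for $j=0,1,2$, and $h'''$ is eventually negative. Moreover $h'\to\infty$, because $h(x)/x\to\infty$. For $y=h(x)\to\infty$ we obtain $\varphi(y)=y^{1/c+o(1)}$, $\varphi'(y)=1/h'(x)=y^{1/c-1+o(1)}$, $\varphi'(y)\to0$, and
\[
\varphi'''(y)=\frac{3h''(x)^2-h'(x)h'''(x)}{h'(x)^5}\ge\frac{3h''(x)^2}{h'(x)^5}=y^{1/c-3+o(1)}.
\]
Since $q<1/c$, the lemma follows.
\end{proof}

Every bounded function is a linear combination of four functions with values in $[0,1]$. By bilinearity we may therefore assume from now on that $0\le f,g\le1$, so that
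\[
u_n\coloneqq T^nf\cdot S^ng\quad\text{satisfies}\quad0\le u_n\le1.
\]
For $n\ge n_0$ and $l\ge x_0$, the equality $\lfloor h(l)\rfloor=n$ means that $\varphi(n)\le l<\varphi(n+1)$. This holds for exactly $\lceil\varphi(n+1)\rceil-\lceil\varphi(n)\rceil$ integers $l$. Put $p_n\coloneqq\varphi(n+1)-\varphi(n)$. Since $\lceil t\rceil=t+\Phi(-t)+1/2$, for every integer $N\ge n_0$ we have
\begin{equation}\label{split}
\sum_{\varphi(n_0)\le l<\varphi(N+1)}u_{\lfloor h(l)\rfloor}=\sum_{n=n_0}^Np_nu_n+\sum_{n=n_0}^N\big(\Phi(-\varphi(n+1))-\Phi(-\varphi(n))\big)u_n\eqqcolon M_N+E_N.
\end{equation}
The main term $M_N$ is handled by a standard property of decreasing weights.

\begin{proposition}\label{weights}
If $\frac1N\sum_{n=1}^Nv_n\to L$ in a normed space, then $\frac1{\varphi(N)}\sum_{n=n_0}^Np_nv_n\to L$.
\end{proposition}

\begin{proof}
Given $\varepsilon>0$, there is $C_\varepsilon\ge0$ such that $\|\sum_{n\in J}(v_n-L)\|\le\varepsilon|J|+C_\varepsilon$ for every finite interval of integers $J$ starting at $n_0$. By Lemma~\ref{inverse} the weights $p_n$ decrease and lie in $(0,1]$. So each set $J_s=\{n_0\le n\le N:p_n>s\}$ is such an interval or is empty, and
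\[
\Big\|\sum_{n=n_0}^Np_n(v_n-L)\Big\|=\Big\|\int_0^1\sum_{n\in J_s}(v_n-L)\,ds\Big\|\le\varepsilon\sum_{n=n_0}^Np_n+C_\varepsilon.
\]
It remains to note that $\sum_{n=n_0}^Np_n=\varphi(N)+O(1)$ tends to infinity.
\end{proof}

\section{Exponential sum bounds}\label{secexp}
Let $\psi(y)$ denote either $-\varphi(y)$ or $-\varphi(y+1)$, the two phases that occur in $E_N$. By Lemma~\ref{inverse},
\begin{equation}\label{phase}
|\psi'|\le1\quad\text{and}\quad|\psi'''|\ge(2N)^{q-3}\qquad\text{on }[n_0,N].
\end{equation}
In this section we estimate the ergodic averages twisted by a single multiple of $\psi$.

\begin{proposition}\label{twisted}
For all integers $m\ge1$ and $N\ge n_0$ we have
\[
\Big\|\frac1N\sum_{n=n_0}^Ne(m\psi(n))u_n\Big\|_2^2\lesssim m^{1/2}N^{-q/2}.
\]
\end{proposition}

\subsection{Bounds by linear phases}
Von Neumann's inequality \cite{vN} states that $\|R(U)\|\le\sup_{|z|=1}|R(z)|$ for every polynomial $R$ and every operator $U$ of norm at most $1$ on a complex Hilbert space.

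\begin{lemma}\label{spectral}
For all $k,N\in\mathbb N$ and $b_1,\dots,b_N\in\mathbb C$ we have
\[
\Big|\sum_{n=1}^Nb_n\langle u_{n+k},u_n\rangle\Big|\le\sup_{\xi\in\mathbb R}\Big|\sum_{n=1}^Nb_ne(n\xi)\Big|.
\]
\end{lemma}

\begin{proof}
Put $F=f\cdot T^kf$, $G=g\cdot S^kg$ and $U=TS^*$, so that $\|F\|_2$, $\|G\|_2$ and $\|U\|$ are at most $1$. As $S$ is an isometry, $US=T$, and as $T$ and $S$ commute, induction gives $U^nS^n=T^n$. Hence for $n\le N$
\[
\langle u_{n+k},u_n\rangle=\langle T^nF,S^nG\rangle=\langle T^nS^{N-n}F,S^NG\rangle=\langle U^nS^NF,S^NG\rangle.
\]
Now apply von Neumann's inequality to $R(z)=\sum_{n=1}^Nb_nz^n$.
\end{proof}

\subsection{Bounds for the twisted averages}
We use the second derivative test in the following form, see \cite[Chapter~1, Theorem~2.7]{KN}. If $a\le b$ are integers and $P$ is a real $\mathcal C^2$ function with $|P''|\ge\rho>0$ on $[a,b]$, then
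\begin{equation}\label{vdC}
\Big|\sum_{n=a}^be(P(n))\Big|\le\big(|P'(b)-P'(a)|+2\big)\big(4\rho^{-1/2}+3\big).
\end{equation}
This form requires no upper bound for $|P''|$, so we can apply it to the whole range of summation at once.

\begin{proof}[Proof of Proposition~\ref{twisted}]
The left-hand side is at most $1$, so we may assume that $m\le N^q$. Expanding the square and using Lemma~\ref{spectral}, we get
\begin{equation}\label{square}
\begin{split}
\Big\|\sum_{n=n_0}^Ne(m\psi(n))u_n\Big\|_2^2&\le N+2\sum_{k=1}^{N-n_0}\Big|\sum_{n=n_0}^{N-k}e\big(m\psi(n+k)-m\psi(n)\big)\langle u_{n+k},u_n\rangle\Big|\\
&\le N+2\sum_{k=1}^{N-n_0}\sup_{\xi\in\mathbb R}\Big|\sum_{n=n_0}^{N-k}e\big(m\psi(n+k)-m\psi(n)+n\xi\big)\Big|.
\end{split}
\end{equation}
Fix $k$ and $\xi$, and let $P(y)=m\psi(y+k)-m\psi(y)+y\xi$. By \eqref{phase} and the mean value theorem,
\[
|P'-\xi|\le2m\quad\text{and}\quad|P''|\ge\rho\coloneqq mk(2N)^{q-3}\qquad\text{on }[n_0,N-k].
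\]
Here $\rho\le1$, since $m,k\le N$ and $q<1$. So by \eqref{vdC} the supremum in \eqref{square} is
\[
\lesssim m\rho^{-1/2}\lesssim m^{1/2}k^{-1/2}N^{(3-q)/2}.
\]
Summing over $k\le N$ shows that \eqref{square} is $O(m^{1/2}N^{2-q/2})$, as required.
\end{proof}

\section{LeVeque's inequality and the proof of the ergodic theorem}\label{secproof}
To pass from exponentials to the sawtooth function we use a weighted form of LeVeque's inequality, see \cite{LeV} or \cite[Chapter~2, Theorem~2.4]{KN}. The classical argument applies, and we include it.

\begin{lemma}\label{leveque}
Let $(t_n)$ and $(w_n)$ be finite real sequences with $w_n\ge0$ and $\sum_nw_n\le1$. Then
\[
\Big|\sum_nw_n\Phi(t_n)\Big|^3\le\sum_{m=1}^\infty\frac1{m^2}\Big|\sum_nw_ne(mt_n)\Big|^2.
\]
\end{lemma}

\begin{proof}
Consider the $1$-periodic function $D(\theta)=\sum_nw_n\Phi(t_n+\theta)$, and put $\delta=|D(0)|\le1/2$. For $s\ge0$ we have $\Phi(t+s)\le\Phi(t)+s$, and hence $D(\theta+s)\le D(\theta)+s$ by the assumptions on the weights. Thus $D(-s)\ge\delta-s$ if $D(0)\ge0$, and $-D(s)\ge\delta-s$ if $D(0)<0$. In either case
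\[
\int_0^1D(\theta)^2\,d\theta\ge\int_0^\delta(\delta-s)^2\,ds=\frac{\delta^3}3.
\]
On the other hand, $\Phi$ has mean zero and its $m$-th Fourier coefficient is $-1/(2\pi im)$ for $m\ne0$. By Parseval's identity,
\[
\int_0^1D(\theta)^2\,d\theta=\frac1{2\pi^2}\sum_{m=1}^\infty\frac1{m^2}\Big|\sum_nw_ne(mt_n)\Big|^2.
\]
Since $3<2\pi^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For each $x\in X$ apply Lemma~\ref{leveque} with $t_n=\psi(n)$ and $w_n=u_n(x)/N$, where $n_0\le n\le N$. Integrating over $X$ and using Proposition~\ref{twisted}, we obtain
\[
\Big\|\frac1N\sum_{n=n_0}^N\Phi(\psi(n))u_n\Big\|_3^3\le\sum_{m=1}^\infty\frac1{m^2}\Big\|\frac1N\sum_{n=n_0}^Ne(m\psi(n))u_n\Big\|_2^2\lesssim N^{-q/2}\sum_{m=1}^\infty m^{-3/2}\lesssim N^{-q/2}.
\]
This holds for both choices of $\psi$. As $\|\cdot\|_2\le\|\cdot\|_3$ and $\varphi(N)\ge N^q$, it follows that
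\begin{equation}\label{error}
\|E_N\|_2\lesssim N^{1-q/6}\le N^{-\chi}\varphi(N),\qquad\text{where }\chi\coloneqq\frac{7q}6-1>0.
\end{equation}
Now let $K$ be a large integer and take $N=\lfloor h(K)\rfloor$. Then $\varphi(N)\le K<\varphi(N+1)\le\varphi(N)+1$, so \eqref{split} gives, uniformly on $X$,
\begin{equation}\label{final}
\frac1K\sum_{l=1}^Ku_{\lfloor h(l)\rfloor}=\frac{M_N}{\varphi(N)}+\frac{E_N}{\varphi(N)}+O(K^{-1}).
\end{equation}
As $K\to\infty$, the first term on the right tends in $L^2_\mu(X)$ to the right-hand side of \eqref{identity} by Proposition~\ref{weights}. The second tends to $0$ by \eqref{error}.
\end{proof}

\section{Squares, Roth's theorem and corners}\label{secmore}
The estimate \eqref{error} saves a power of $N$ uniformly in the system, so it also serves for the other results of \cite{Das}. The first corollary is \cite[Theorem~1.13]{Das}, with $7/6$ in place of $23/22$.

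\begin{corollary}
Let $1\le c<7/6$ and $h\in\mathcal R_c$. For every measure-preserving transformation $T$ of $(X,\mathcal B,\mu)$ and every $f\in L^\infty_\mu(X)$, the averages $\frac1N\sum_{n=1}^NT^{\lfloor h(n)\rfloor^2}f$ and $\frac1N\sum_{n=1}^NT^{n^2}f$ converge almost everywhere to the same limit.
\end{corollary}

\begin{proof}
The second averages converge almost everywhere by Bourgain's theorem \cite{Bou}. Assume that $0\le f\le1$, and now put $u_n=T^{n^2}f$. Since $\langle u_{n+k},u_n\rangle=\langle(T^{2k})^nT^{k^2}f,f\rangle$, von Neumann's inequality shows that Lemma~\ref{spectral} holds for this sequence. The proofs of \eqref{error} and \eqref{final} used only that lemma and $0\le u_n\le1$, so both remain valid.

Fix an integer $s\ge1/\chi$, and let $K_j=j^s$ and $N_j=\lfloor h(K_j)\rfloor$. For large $j$ we have $N_j\ge K_j$, and so $\|E_{N_j}/\varphi(N_j)\|_2^2\lesssim j^{-2}$. Hence $E_{N_j}/\varphi(N_j)\to0$ almost everywhere. By \eqref{final} and Proposition~\ref{weights}, applied to the numbers $u_n(x)$, the conclusion holds along $(K_j)$. It extends to all integers because the terms are bounded and $K_{j+1}/K_j\to1$.
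\end{proof}

For the combinatorial statements, let $(d,v,w)$ be either $(1,1,2)$, for three-term progressions, or $(2,(1,0),(0,1))$, for corners. Given $A\subseteq[N]^d$, let $r_A(n)$ be the number of $x\in A$ such that $x+nv\in A$ and $x+nw\in A$.

\begin{corollary}\label{count}
Let $1\le c<7/6$ and $h\in\mathcal R_c$, and let $\chi$ be as in \eqref{error}. If $A\subseteq[N]^d$ and $r_A(\lfloor h(l)\rfloor)=0$ for all integers $l\ge x_0$, then $\sum_{n=1}^Nr_A(n)\lesssim N^{d+1-\chi}$.
\end{corollary}

\begin{proof}
The terms with $n<n_0$ contribute $O(N^d)$, so we may assume that $N\ge n_0$. Take $X=(\mathbb Z/3N\mathbb Z)^d$ with the uniform measure, let $T$ and $S$ be the translations by $v$ and $w$, and let $f=g=1_A$. Then $r_A(n)=(3N)^d\langle u_n,1_A\rangle$ for $n\le N$. By hypothesis the left-hand side of \eqref{split} is orthogonal to $1_A$. Since the weights $p_n$ decrease, \eqref{error} gives
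\[
p_N\sum_{n=n_0}^Nr_A(n)\le(3N)^d\langle M_N,1_A\rangle\le(3N)^d\|E_N\|_2\lesssim N^{d+1-q/6}.
\]
Finally, $p_N\gtrsim N^{q-1}$ by Lemma~\ref{inverse}.
\end{proof}

In \cite[section~5]{Das} the density bounds for sets without progressions or corners of difference $\lfloor h(l)\rfloor$ are deduced from the estimate of Corollary~\ref{count}, by comparing it with known lower bounds for the number of ordinary progressions and corners. That deduction makes no further use of $h$, so it applies for $c<7/6$, and we do not repeat it.

\end{document}
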